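\documentclass[11pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\setlist{leftmargin=*}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ih}{\mathcal{I}_h}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\title[The $H^1$ Gradient Flow of Harmonic Maps]{Global Regularity and Approximation of the $H^1$ Gradient Flow of Harmonic Maps}
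\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Standard algorithms for harmonic maps follow the gradient flow of the Dirichlet energy in the $H^1$ metric. We prove that this flow, unlike harmonic map heat flow, never blows up. Smooth data of any size give global smooth solutions, in every dimension and for every closed target manifold embedded in a sphere. The reason is an a priori bound for the Green potential of the energy density. The same bound gives uniqueness and H\"older stability for large data with defects. On polytopes, we show that the projection-free scheme and the stabilized unconstrained scheme converge strongly to the flow: along subsequences for all data of finite energy, with an algebraic rate in the presence of point defects, and with the optimal rate for $H^2$ data on convex domains in two and three dimensions. No regularity of the solution is assumed. Finally, we prove a discrete potential bound for the decoupled scheme of Bartels, Bouck, and Palus. For a fixed stopping tolerance in three dimensions, it replaces the step size restriction $\tau\lesssim h$ by $\tau\lesssim|\log h|^{-5/2}$, so that polylogarithmically many Poisson solves suffice, even with defects.
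\end{abstract}

\maketitle

\section{Introduction}

Harmonic maps are usually computed by following a gradient flow of the Dirichlet energy. Since the work of Alouges \cite{Alo}, the preferred metric for this purpose has been the $H^1$ inner product. It is used in the finite element version of Alouges' iteration \cite{Bar05}, in the projection-free scheme \cite{Bar16} and its higher order variants \cite{ABP,ABRW}, and in the unconstrained scheme of Bartels, Bouck, and Palus \cite{BBP}. The analysis of these iterations shows that they decrease the energy, control the constraint violation, and accumulate weakly at harmonic maps. The underlying evolution is treated only formally. For curves it is a classical differential equation on a Hilbert manifold \cite{Kli}, but this structure is lost in two or more dimensions. There we know of no published well-posedness theory or error estimate for it. The same dissipation mechanism has been proposed in micromagnetics \cite{PG}.

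The $L^2$ gradient flow is much better understood, and it behaves badly. Smooth solutions can blow up in finite time \cite{CG,CDY}, and weak solutions need not be unique \cite{Cor}. Error estimates such as \cite{BKW,CY} therefore assume that a sufficiently regular solution exists, which excludes defects. On surfaces, Zhang \cite{Zha} has recently prevented bubbling by slowing the heat flow with a conformal factor defined by a Green potential. That construction changes the equation and is specific to two dimensions.

In this paper, we show that the $H^1$ flow needs no such modification in any dimension, and we draw the consequences for its discretizations. Our main results are the following.
\begin{enumerate}[label=(\roman*)]
\item Smooth data give global smooth solutions, without any assumption of small size or on the curvature of the target (Theorem \ref{thm:reg}).
\item On polytopes, all data of finite energy give global solutions, which are strong limits of finite element solutions (Theorem \ref{thm:conv}).
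\item Solutions are unique and stable for a class of large data that includes point defects (Theorem \ref{thm:stab}). Error estimates hold under assumptions on the initial value alone (Theorem \ref{thm:err}).
\item In three dimensions, the decoupled scheme of \cite{BBP} reaches a tolerance $\mathrm{tol}$ in $O(\mathrm{tol}^{-7}|\log h|^{5/2})$ steps (Theorem \ref{thm:dec}). The stability condition $\tau\lesssim h$ of \cite[Corollary 3.2]{BBP} leads to a number of steps proportional to $h^{-1}$.
\end{enumerate}

The rest of the introduction describes the flow, the main idea, and the schemes. Section \ref{sec:prelim} collects the tools, and Sections \ref{sec:reg}--\ref{sec:dec} prove (i)--(iv) in this order.

Throughout, $\Omega\subset\R^\ell$, $\ell\ge2$, is a bounded Lipschitz domain. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and we omit target spaces from the notation. Functions in $H^1_0=H^1_0(\Omega)$ are extended by zero. Constants $c,C>0$ may change from line to line and never depend on the mesh size $h$ or the step size $\tau$.

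\subsection{The $H^1$ gradient flow}
Let $N$ be a smooth closed submanifold of the unit sphere $S^{d-1}\subset\R^d$. The main example is $N=S^{d-1}$. Up to a constant scaling, every closed Riemannian manifold arises in this way. This follows from Nash's theorem, since a bounded subset of Euclidean space embeds isometrically in a product of large circles. We set
\[
E[u]=\tfrac12\|\nabla u\|^2,\qquad \cA=H^1(\Omega;N),\qquad T\cA(u)=\{w\in H^1_0: w\in T_uN\text{ a.e.}\}.
\]
Fix $\sigma\ge0$ and let $(v,w)_*=(\nabla v,\nabla w)+\sigma(v,w)$. The gradient $V(u)\in T\cA(u)$ of $E$ is defined by
\begin{equation}\label{eq:V}
(V(u),w)_*=(\nabla u,\nabla w)\quad\text{for all }w\in T\cA(u).
\end{equation}
It satisfies $\|V(u)\|_*\le\|\nabla u\|$. A \emph{solution} of the $H^1$ flow is a curve in $\cA$ that is of class $C^1$ with values in $H^1$ and satisfies
\begin{equation}\label{eq:flow}
\dot u=-V(u),\qquad u(0)=u_0 .
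\end{equation}
Solutions keep the boundary values of $u_0$ and obey $\frac{d}{dt}E[u]=-\|\dot u\|_*^2$. For $\sigma=1/\epsilon$, a rescaling of time turns \eqref{eq:flow} into
\[
\dot u-\epsilon\Delta\dot u-\Delta u\perp T_uN .
\]
Thus an arbitrarily small $H^1$ term in the metric removes the blow-up of the heat flow.

\subsection{The potential of the energy density}
The flow is not smoothing, and its energy is supercritical for $\ell\ge3$. The additional control comes from the local energy balance. Let $v=V(u)$ and $\sigma=0$. Testing \eqref{eq:V} with multiples of $v$ formally gives
\[
\tfrac12\partial_t|\nabla u|^2+|\nabla v|^2-\tfrac12\Delta|v|^2=-\operatorname{div}b,\qquad b_i=v\cdot\partial_iu=-u\cdot\partial_iv .
\]
We apply the Dirichlet Green operator $G=(-\Delta)^{-1}$. The potential $U=G|\nabla u|^2$ then satisfies the pointwise identity
\[
\tfrac12\partial_tU+G|\nabla v|^2+\tfrac12|v|^2=-G\operatorname{div}b .
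\]
Since $|b|\le|\nabla v|$, the dissipation absorbs the right-hand side, up to a remainder that has only logarithmic singularities and is controlled by the energy. It follows that $U$ and $|v|^2$ have at most logarithmic singularities, whose strength grows at most linearly in time. A point defect has exactly this behavior, since $|\nabla u|^2\approx|x|^{-2}$ gives $U\approx|\log|x||$.

This bound plays the role that Struwe's monotonicity formula \cite{Str} has for the heat flow. We combine it with several classical ideas: exponential test functions \cite{BMP}, the logarithmic interpolation argument of Brezis and Gallou\"et \cite{BG}, and the uniqueness argument of Yudovich \cite{Yud}. For general data of finite energy, we instead propagate strong compactness in time. This is in the spirit of work on viscoelasticity \cite{FD}, although here the constraint makes a capacity argument necessary.

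\subsection{Projection-free and unconstrained schemes}\label{sec:schemes}
Whenever finite elements appear, $\Omega$ is a polytope with a shape-regular family of simplicial meshes. The maximal and minimal element diameters are $h\le1$ and $h_{\min}$. Let $\cS_h$ be the space of continuous piecewise affine functions, $\cS_{h,0}=\cS_h\cap H^1_0$, and $\Ih$ the nodal interpolant.

Let $N=S^{d-1}$, and put $\tilde y=y/|y|$ and $P(y)=I-\tilde y\otimes\tilde y$. Both schemes start from $u_h^0\in\cS_h$ with unit length at the nodes and set
\[
u_h^{k+1}=u_h^k-\tau p_h^k .
\]
The \emph{projection-free scheme} \cite{Bar16} computes $p_h^k\in\cS_{h,0}$, orthogonal to $u_h^k$ at the nodes, such that
\begin{equation}\label{eq:pf}
(p_h^k,w_h)_*+\tau(\nabla p_h^k,\nabla w_h)=(\nabla u_h^k,\nabla w_h)
\end{equation}
for all $w_h\in\cS_{h,0}$ with the same orthogonality. The \emph{unconstrained scheme} \cite{BBP} sets $p_h^k=\Ih[P(u_h^k)v_h^k]$, where $v_h^k\in\cS_{h,0}$ solves
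\begin{equation}\label{eq:unc}
(v_h^k,w_h)_*+\tau(\nabla v_h^k,\nabla w_h)+\gamma(\Ih[\tilde u_h^k\cdot v_h^k],\Ih[\tilde u_h^k\cdot w_h])=(\nabla u_h^k,\nabla\Ih[P(u_h^k)w_h])
\end{equation}
for all $w_h\in\cS_{h,0}$. In both cases $|u_h^k|^2=1+\tau^2\sum_{j<k}|p_h^j|^2$ at the nodes.

For $\gamma\gg h_{\min}^{-2}$, the scheme \eqref{eq:unc} approximates \eqref{eq:flow}. For $\gamma=0$ it follows a different descent path and splits into $d$ scalar problems with a fixed matrix. We call this case the \emph{decoupled scheme}.

\section{Preliminaries}\label{sec:prelim}

Fix a smooth map $P:\R^d\to\R^{d\times d}$ that is bounded together with all its derivatives. For $y$ near $N$, we require $P(y)$ to be the orthogonal projection onto $T_{\pi(y)}N$, where $\pi$ is the nearest point projection. For the sphere we use the formula above for $|y|\ge1/2$. We set $Q=I-P$.

\begin{lemma}[continuity of the gradient]\label{lem:cont}
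For $u\in\cA$, the fields $P(u)\psi$ with $\psi\in C_c^\infty(\Omega)$ are dense in $T\cA(u)$. The map $V:\cA\to H^1_0$ is continuous.
\end{lemma}
\begin{proof}
Radial truncation shows that bounded fields are dense in $T\cA(u)$. A bounded $w\in T\cA(u)$ is the limit, in $H^1$ and a.e., of uniformly bounded $\psi_j\in C_c^\infty(\Omega)$. Then $P(u)\psi_j\to w$ in $H^1$ by dominated convergence.

If $u_j\to u$ in $\cA$, then $P(u_j)\psi\to P(u)\psi$ in $H^1$, so $V(u_j)\rightharpoonup V(u)$. The identity $\|V(u_j)\|_*^2=(\nabla u_j,\nabla V(u_j))$ makes the convergence strong.
\end{proof}

In particular, every curve that is absolutely continuous in $H^1$ and satisfies \eqref{eq:flow} for a.e.\ $t$ is a solution.

\subsection{Potentials with logarithmic singularities}
The operator $G$ is positive and bounded on $L^1$ and $L^\infty$, and $(Gf,\phi)=(f,G\phi)$ for $f\in L^1$, $\phi\in L^\infty$.

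\begin{definition}[logarithmic class]
Let $\mathcal L$ be the set of functions $L=\log(\e+\zeta)$ with $0\le\zeta\in H^1_0$ and $\|\nabla\zeta\|\le1$. We define
\[
[\Phi]=\inf\{\Lambda>0:|\Phi|\le\Lambda L\text{ for some }L\in\mathcal L\},\qquad \cY=\{u\in\cA:[G|\nabla u|^2]<\infty\}.
\]
\end{definition}
By concavity of the logarithm, $[\,\cdot\,]$ satisfies the triangle inequality.

\begin{lemma}[Hardy inequality and tails]\label{lem:hardy}
Let $0\le f\in L^1$ and $Gf\le\Lambda L$ with $L\in\mathcal L$. For $k\ge1$ and $z\in H^1_0$,
\[
\int_{\{L\le k\}}f|z|^2\le\Lambda k\|\nabla z\|^2,\qquad \int_{\{L>k\}}f\le C\e^{-k},\qquad\int_{\{L>k\}}f|z|\le C\e^{-k/4}\|\nabla z\|,
\]
where $C$ depends only on $\Lambda$ and a bound for $\|f\|_{L^1}$. In particular, $Gf\le\Lambda$ implies $\int f|z|^2\le\Lambda\|\nabla z\|^2$.
\end{lemma}
\begin{proof}
We may assume that $f$ is bounded and $z\in C_c^\infty(\Omega)$. Testing $-\Delta Gf=f$ with $|z|^2/(\epsilon+Gf)$ gives the Picone inequality $\int f|z|^2/(\epsilon+Gf)\le\|\nabla z\|^2$. This proves the first bound.

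Since $L\le1+\zeta$, we have $\|\nabla Gf\|^2=(f,Gf)\le\Lambda(\|f\|_{L^1}+\|\nabla Gf\|)$. Hence $(f,\e^L)\le\e\|f\|_{L^1}+\|\nabla Gf\|\le C$, which gives the second bound. For $f_k=f1_{\{L>k\}}$ it also gives $\|\nabla Gf_k\|^2\le\Lambda(f_k,L)\le C\e^{-k/2}$, and the third bound follows.
\end{proof}

\begin{lemma}[examples]\label{lem:ex}
A map $u\in\cA\cap W^{1,p}$ belongs to $\cY$ if $p>\ell$. It also belongs to $\cY$ if $\ell\ge3$, $p>2$, and
\begin{equation}\label{eq:morrey}
\sup_{x,\,r>0}\ r^{2-\ell}\int_{\Omega\cap B_r(x)}|\nabla u|^2<\infty .
\end{equation}
\end{lemma}
\begin{proof}
Let $f=|\nabla u|^2$ and $U=Gf$. In the first case $U$ is bounded. In the second, \eqref{eq:morrey} implies that the Newtonian potential of $f$, which dominates $U$, is exponentially integrable on $\Omega$ \cite[Lemma 7.20]{GT}. By H\"older's inequality, $(f,\e^{\kappa U})<\infty$ for some $\kappa>0$.

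Let $U_n=G\min(f,n)$. Testing with $\e^{\kappa U_n}-1$ gives $\|\nabla \e^{\kappa U_n/2}\|^2\le\frac\kappa4(f,\e^{\kappa U})$. Hence $\e^{\kappa U/2}-1\in H^1_0$, and $[U]<\infty$.
\end{proof}

No smallness is required in \eqref{eq:morrey}. For $\ell=3$, we say that $u\in\cA$ has \emph{point defects} if $|\nabla^ju|\le C\dist(\cdot,\Sigma)^{-j}$ for $j=1,2$ and a finite set $\Sigma\subset\Omega$. Such maps lie in $\cY\cap H^{1+s}$ for all $s<1/2$.

\subsection{Approximate solutions}
Let $\mathcal O=\{|y|\ge1\}$ if $N=S^{d-1}$, and $\mathcal O=N$ otherwise. Let $\cA_h$ consist of the $u_h\in\cS_h$ with nodal values in $\mathcal O$. Let $T\cA_h(u_h)$ consist of the $w_h\in\cS_{h,0}$ with $Q(u_h)w_h=0$ at the nodes. We define $V_h(u_h)\in T\cA_h(u_h)$ as in \eqref{eq:V}. The value $h=0$ refers to the continuous objects, with $\mathcal I_0$ the identity.

\begin{definition}[$\varepsilon$-solution]
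Let $h\ge0$. An $\varepsilon$-solution on $[0,T]$ with initial value $u_h^0$ is a bounded measurable map $u_h:[0,T]\to\cA_h$ such that, for all $t$,
\[
u_h(t)-u_h^0\in H^1_0,\qquad \Big\|\nabla\Big(u_h(t)-u_h^0+\int_0^tV_h(u_h(s))\,ds\Big)\Big\|\le\varepsilon .
\]
\end{definition}
Gronwall's lemma gives $\|\nabla u_h(t)\|\le(\|\nabla u_h^0\|+\varepsilon)\e^t$. For any target, the semidiscrete flow $\dot u_h=-V_h(u_h)$ with nodal values in $N$ is a smooth differential equation on a compact manifold. It provides a global $0$-solution.

\begin{lemma}[consistency of the schemes]\label{lem:schemes}
Let $N=S^{d-1}$. Put $\vartheta=\tau$ for \eqref{eq:pf} and $\vartheta=\tau+(\gamma h_{\min}^2)^{-1}$ for \eqref{eq:unc}. If $\vartheta\le c$, then $u_h(t)=u_h^{\lfloor t/\tau\rfloor}$ is an $\varepsilon$-solution on $[0,T]$ with $\varepsilon=C(T)\vartheta\|\nabla u_h^0\|$.
\end{lemma}
\begin{proof}
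We drop indices. It suffices to prove $\|p-V_h(u)\|_*\le C\vartheta\|p\|_*$. For small $\vartheta$, this gives $\|p\|_*\le2\|\nabla u\|\le2\e^{2T}\|\nabla u_h^0\|$, and the claim follows by summation. For \eqref{eq:pf}, we test with $p-V_h(u)$.

For \eqref{eq:unc}, let $n=v-p$. An inverse estimate and the test function $n$ give
\[
c\gamma h_{\min}^2\|n\|_*^2\le\gamma\|\Ih[\tilde u\cdot v]\|^2\le2\|v\|_*\|n\|_* .
\]
Hence $\|n\|_*\le C\vartheta\|v\|_*$ and $\|v\|_*\le2\|p\|_*$. Testing with $p-V_h(u)$ yields $\|p-V_h(u)\|_*\le\|n\|_*+\tau\|v\|_*$.
\end{proof}

Let $h_{\rm loc}$ be the local mesh size. For $a_h,b_h\in\cS_h$ and smooth $\eta$, we use the standard bounds
\begin{equation}\label{eq:interp}
\begin{gathered}
|\nabla^j(\Ih[a_hb_h]-a_hb_h)|\le Ch_{\rm loc}^{2-j}|\nabla a_h||\nabla b_h|\quad(j=0,1),\\
\|\nabla\Ih[a_hb_h]\|\le C\|\nabla(a_hb_h)\|,\qquad\|\Ih[\eta a_h]-\eta a_h\|_{H^1}\le C_\eta h\|a_h\|_{H^1}.
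\end{gathered}
\end{equation}
The Scott--Zhang operator $\Pi_h:H^1_0\to\cS_{h,0}$ \cite{SZ} is stable in $H^1$ and $L^\infty$. It satisfies $\|\nabla(w-\Pi_hw)\|\le Ch^s\|w\|_{H^{1+s}}$ for $0\le s\le1$. We let $\Pi_0$ be the identity.

\begin{lemma}[discrete normal projection]\label{lem:Q}
Let $u\in\cA$, $u_h\in\cA_h$, $\xi=u_h-u$, $Q_h=\Ih Q(u_h)$, and $g\ge|\nabla u|$. Then, almost everywhere,
\[
|\nabla(Q_h-Q(u))|+g|Q_h-Q(u)|+gh_{\rm loc}|\nabla Q_h|\le C\,\Xi,
\]
where $\Xi=|\nabla\xi|+g\min(1,|\xi|)+\min(g,hg^2)$.
\end{lemma}
\begin{proof}
Let $r=\min(1,h|\nabla u_h|)$. On each element,
\[
h_{\rm loc}|\nabla Q_h|+|Q_h-Q(u_h)|\le Cr,\qquad|\nabla(Q_h-Q(u_h))|\le Cr|\nabla u_h|\le C(|\nabla\xi|+rg).
\]
Distinguishing $hg\ge1$ and $hg<1$ shows $rg\le|\nabla\xi|+\min(g,hg^2)$. The chain rule bounds the terms containing $Q(u_h)-Q(u)$.
\end{proof}

\begin{lemma}[discrete initial values]\label{lem:init}
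Every $u_0\in\cA$ is the $H^1$ limit of functions $u_h^0\in\cS_h$ with nodal values in $N$.
\end{lemma}
\begin{proof}
The Cl\'ement interpolant based on local $L^2$ projections onto affine functions converges to $u_0$ in $H^1$. Its value at a node $z$ is $a_z=\int_{\omega_z}\psi_zu_0$, where $\omega_z$ is the nodal patch, $h_z$ is its diameter, $\int\psi_z=1$, and $|\psi_z|\le Ch_z^{-\ell}$.

Let $\theta_z=h_z^{2-\ell}\int_{\omega_z}|\nabla u_0|^2$. The Poincar\'e inequality gives $\dist(a_z,N)^2\le Ch_z^{-\ell}\int_{\omega_z}|u_0-a_z|^2\le C\theta_z$. For small $\theta_z$, expand a compactly supported smooth extension of $y-\pi(y)$ around $a_z$, evaluate it at $u_0$, and integrate against $\psi_z$. The linear term vanishes, so $\dist(a_z,N)\le C\theta_z$.

Now move each $a_z$ to a nearest point of $N$. For every $R>0$, the squared $H^1$ norm of the change is at most
\[
C\sum_zh_z^{\ell-2}\min(\theta_z,\theta_z^2)\le Ch^2R^4+C\int_{\{|\nabla u_0|>R\}}|\nabla u_0|^2 .
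\]
Let $h\to0$ and then $R\to\infty$.
\end{proof}

\section{Global Regularity}\label{sec:reg}

We first make the computation from the introduction rigorous for every solution of finite energy.

\begin{prop}[potential estimate]\label{prop:pot}
Let $u$ be a solution with $u_0\in\cY$. Put $v=V(u)$ and $g^2=|\nabla u|^2+|\nabla v|^2$. Then
\begin{equation}\label{eq:linear}
[G|\nabla u(t)|^2]\le[G|\nabla u_0|^2]+2t\,(4+\|\nabla u_0\|).
\end{equation}
Moreover, for each $t$ there is $L\in\mathcal L$ with
\begin{equation}\label{eq:pot}
G(g(t)^2)+|v(t)|^2\le C_0(1+t)L ,
\end{equation}
where $C_0$ depends only on $[G|\nabla u_0|^2]$ and $\|\nabla u_0\|$.
\end{prop}
\begin{proof}
The first two steps take place at a fixed time.

\step{Step 1. Pointwise identity:} Since $u\cdot v=0$ and $|u|=1$, the field $b_i=v\cdot\partial_iu=-u\cdot\partial_iv$ satisfies $|b|\le|\nabla v|$. Define $q\in H^1_0$ by $(\nabla q,\nabla\eta)=(b,\nabla\eta)$ for all $\eta\in H^1_0$.

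Let $\phi\in L^\infty$ and $\eta=G\phi\in H^1_0\cap L^\infty$. For $z\in C_c^\infty(\Omega)$ we have $\|z\nabla\eta\|^2=(\phi,\eta z^2)-2(z\nabla\eta,\eta\nabla z)$, and hence $\|z\nabla\eta\|\le C\|z\|_{H^1}$. Thus multiplication by $\eta$ is bounded on $H^1_0$, and the identity $2(z\nabla\eta,\nabla z)=(\phi,z^2)$ extends to $z\in H^1_0$. We may therefore test \eqref{eq:V} with $\eta v$, which gives
\[
(\eta,|\nabla v|^2+\sigma|v|^2)+\tfrac12(\phi,|v|^2)=(\eta,\nabla u:\nabla v)+(\phi,q).
\]
Since $\phi$ is arbitrary, the function $y=(q-\frac14G|b|^2)^+$ satisfies
\begin{equation}\label{eq:pointwise}
\tfrac34G|\nabla v|^2+\tfrac12|v|^2\le G(\nabla u:\nabla v)+y\quad\text{a.e.}
\end{equation}

\step{Step 2. The remainder is logarithmic:} Suppose first that $b$ is bounded. Then $Y=q-\frac14G|b|^2$ is bounded by the weak maximum principle, and
\[
(\nabla Y,\nabla\eta)+\tfrac14(|b|^2,\eta)=(b,\nabla\eta)\quad\text{for all }\eta\in H^1_0 .
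\]
The choice $\eta=\e^{y/2}-1$ gives
\[
\frac12\int\e^{y/2}|\nabla y|^2+\frac14\int(\e^{y/2}-1)|b|^2=\frac12\int\e^{y/2}\,b\cdot\nabla y\le\frac14\int\e^{y/2}\big(|\nabla y|^2+|b|^2\big).
\]
The terms $\e^{y/2}|b|^2$ cancel, and $\int\e^{y/2}|\nabla y|^2\le\|b\|^2$ remains. For general $b$, apply this to $b1_{\{|b|\le n\}}$ and note that the corresponding functions $y$ converge in $L^1$. We obtain
\[
y=4\log(1+\zeta),\qquad0\le\zeta\in H^1_0,\qquad\|\nabla\zeta\|\le\tfrac14\|b\|\le\tfrac14\|\nabla u_0\|.
\]
Since $\log(1+as)\le\max(1,a)\log(\e+s)$, this implies $[y]\le4+\|\nabla u_0\|$.

\step{Step 3. Integration in time:} Let $U=G|\nabla u|^2$. By \eqref{eq:pointwise}, $\dot U=-2G(\nabla u:\nabla v)\le2y$, and $y$ is continuous in time with values in $L^1$. Jensen's inequality gives
\[
U(t)\le U(0)+8t\log\Big(1+\frac1t\int_0^t\zeta(s)\,ds\Big).
\]
This proves \eqref{eq:linear}. Inserting $\nabla u:\nabla v\le|\nabla u|^2+\frac14|\nabla v|^2$ into \eqref{eq:pointwise} gives $G|\nabla v|^2+|v|^2\le2U+2y$, and \eqref{eq:pot} follows.
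\end{proof}

\begin{theorem}[no blow-up]\label{thm:reg}
Let $m\ge2$ be an integer, $2\le p<\infty$, and $mp>\ell$. Assume that $\partial\Omega$ is smooth, or that $\Omega$ is convex and $m=p=2$. For every $u_0\in\cA\cap W^{m,p}$, there is a solution $u\in C^\infty([0,\infty);W^{m,p})$, and
\[
\|u(t)\|_{W^{m,p}}\le\exp\big(C(1+t)^3\big)\quad\text{for all }t\ge0,
\]
with $C$ depending on $u_0$. If $\partial\Omega$ is smooth and $u_0\in C^\infty(\overline\Omega)$, then $u\in C^\infty([0,\infty)\times\overline\Omega)$.
\end{theorem}
By Theorem \ref{thm:stab} below, there is no other solution with this initial value.
\begin{proof}
Let $X=W^{m,p}$ and $X_0=X\cap H^1_0$. The space $X$ is an algebra, embeds in some $C^\alpha(\overline\Omega)$, and acts on $W^{m-2,p}$ by multiplication. Under our assumptions, $B=\sigma-\Delta$ is an isomorphism from $X_0$ onto $W^{m-2,p}$ \cite{GT,Gri}.

\step{Step 1. Commutator estimate:} Let $u\in X$ take values near $N$. Write $P=P(u)$, $Q=Q(u)$, and $R=\e+\|u\|_X$. The Gagliardo--Nirenberg inequalities
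\[
\|\nabla^jz\|_{L^{mp/j}}\le C\|z\|_{L^\infty}^{1-j/m}\|z\|_X^{j/m},\qquad0\le j\le m,
\]
give $\|P\|_X\le CR$. For $i\ge1$ and $i+j\le m$, they also give
\[
\big\||\nabla^iP||\nabla^jz|\big\|_{L^p}\le C(R\|z\|_{L^\infty})^{1-j/m}\|z\|_X^{j/m}.
\]
Here $j<m$. Hence $Kz=\Delta(Pz)-P\Delta z$ satisfies, for every $\epsilon>0$,
\begin{equation}\label{eq:comm}
\|Kz\|_{W^{m-2,p}}\le\epsilon\|z\|_X+C_\epsilon R\|z\|_{L^\infty}.
\end{equation}
In particular, $K:X\to W^{m-2,p}$ is compact.

\step{Step 2. Local existence:} The operator $B_u=PBP+QBQ=B+(Q-P)K$ is Fredholm of index zero from $X_0$ to $W^{m-2,p}$. It is injective because $(B_uz,z)=\|Pz\|_*^2+\|Qz\|_*^2$. Hence $v=-B_u^{-1}P\Delta u\in X_0$ depends smoothly on $u$. Testing with $Qv$ gives $Qv=0$, so $v=V(u)$ if $u\in\cA$.

The Picard--Lindel\"of theorem provides a local solution of $\dot u=-v$ in $X$. For each $x$, it solves $\dot y=-P(y)v(t,x)$, and this equation leaves $N$ invariant. We thus obtain a solution of \eqref{eq:flow}.

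\step{Step 3. A priori bound:} We have $Pv=v$, $PBv=-P\Delta u$, and $Pu=0$. Therefore $Bv=PBv-Kv=K(u-v)$, and \eqref{eq:comm} implies
\begin{equation}\label{eq:tame}
\|v\|_X\le CR(1+\|v\|_{L^\infty}).
\end{equation}
Since $u_0\in W^{1,mp}$, Lemma \ref{lem:ex} and Proposition \ref{prop:pot} apply. By Jensen's inequality, the mean of $L\in\mathcal L$ over $\Omega\cap B_r(x)$ is at most $\log(\e+Cr^{-\ell/2})$ for $x\in\Omega$ and $r\le1/2$. Comparing $v(x)$ with the mean of $v$ over this set gives
\[
\|v\|_{L^\infty}\le C\big((1+t)|\log r|\big)^{1/2}+Cr^\alpha R(1+\|v\|_{L^\infty}).
\]
Choose $r^\alpha=c/R$ to absorb the last term. Then \eqref{eq:tame} yields
\[
\dot R\le\|v\|_X\le CR\big((1+t)\log R\big)^{1/2},
\]
so $\log R\le C(1+t)^3$. Thus $\dot u$ is bounded in $X$ on bounded time intervals. At a finite endpoint, $u(t)$ has a limit in $X\cap\cA$, and Step 2 continues the solution. The last assertion follows by letting $m$ vary.
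\end{proof}

\begin{remark}[growth at infinite time]
No bound can be uniform in time. Let $\Omega$ be a disk and $N=S^2$, and let $u_0$ be constant on $\partial\Omega$ with nonzero degree. A trajectory bounded in $H^2$ would accumulate at a harmonic map of the same degree. However, harmonic maps on a disk with constant boundary values are constant \cite{Lem}.
\end{remark}

\section{Convergence for Data of Finite Energy}\label{sec:conv}

In this section we assume only $u_0\in\cA$. Weak convergence does not suffice to pass to the limit in \eqref{eq:V}, because the test functions depend on $u$. We show that strong convergence of the initial values persists.

\begin{theorem}[existence and strong convergence]\label{thm:conv}
Let $\Omega$ be a polytope. Let $u_h$ be $\varepsilon_h$-solutions on $[0,T]$ with $h\to0$, $\varepsilon_h\to0$, and $u_h^0\to u_0\in\cA$ in $H^1$. Then there are a subsequence and a solution $u$ of \eqref{eq:flow} such that
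\[
\sup_{0\le t\le T}\|u_h(t)-u(t)\|_{H^1}\to0,\qquad V_h(u_h(t))\to V(u(t))\ \text{ in $H^1$ for every }t .
\]
In particular, \eqref{eq:flow} has a global solution for every $u_0\in\cA$.
\end{theorem}

We use the following facts from potential theory \cite{AH}. A set is \emph{polar} if its $H^1(\R^\ell)$ capacity vanishes, and ``q.e.'' means outside a polar set. Let $\rho_j$ be radial mollifiers of radius $1/j$.
\begin{itemize}
\item For $z\in H^1_{\rm loc}$, the functions $\rho_j*z$ converge q.e.\ to the quasicontinuous representative of $z$, which we always use.
\item A convergent sequence in $H^1$ has a subsequence that converges q.e.
\item For a polar set $Z$, there is $0\le\zeta_Z\in H^1(\R^\ell)$ such that, for every $n$, $\zeta_Z\ge n$ in a neighborhood of $Z$.
\item A finite measure on $\Omega$ that belongs to $L^1+H^{-1}$ vanishes on polar sets \cite{BGO}.
\end{itemize}
We set $w^*=\liminf_j\rho_j*|w|$, so that $w^*=|w|$ q.e. Expressions such as $\sqrt{\mu\nu}$ are defined through densities with respect to $\mu+\nu$.

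\begin{lemma}[defect measures]\label{lem:defect}
Let $u_h\in\cA_h$ and $v_h=V_h(u_h)$ satisfy $u_h\rightharpoonup u\in\cA$ and $v_h\rightharpoonup w$ in $H^1$ as $h\to0$. Suppose that, as measures on $\overline\Omega$,
\[
|\nabla(u_h-u)|^2\rightharpoonup\mu,\qquad|\nabla(v_h-w)|^2\rightharpoonup\nu,\qquad\nabla(u_h-u):\nabla v_h\rightharpoonup\kappa .
\]
Then, for every polar Borel set $Z$,
\begin{equation}\label{eq:kappa}
|\kappa|\le C(1+1_{Z^c}w^*)\,\mu ,
\end{equation}
where $C$ depends only on $P$ and the shape regularity. If $\mu=0$, then $v_h\to V(u)$ in $H^1$.
\end{lemma}
\begin{proof}
The Cauchy--Schwarz inequality gives $|\kappa|\le\sqrt{\mu\nu}$, so we must bound $\nu$.

\step{Step 1. Limit equations:} Since $\Ih[Q_hv_h]=0$, \eqref{eq:interp} gives $Q_hv_h\to0$ in $L^1$. Hence $w\in T\cA(u)$. Put $\cR(\psi)=(w,\psi)_*-(\nabla u,\nabla\psi)$.

Let $\eta\in C^\infty(\R^\ell)$ and $\psi\in C_c^\infty(\Omega)$. We test the equation for $v_h$ with $\Ih[\eta v_h]$ and with $\Ih[(I-Q_h)\psi]$. By \eqref{eq:interp}, the interpolants may be dropped in the limit. Along a subsequence, we obtain
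\begin{equation}\label{eq:limit}
\int\eta\,d(\nu-\kappa)=-\cR(\eta w),\qquad\cR(P(u)\psi)=\int_\Omega\psi\cdot d\beta .
\end{equation}
Here $\beta$ is the limit of $\sum_i\partial_i(Q_h-Q(u))^\top\partial_i(v_h-w-u_h+u)$.

Apply Lemma \ref{lem:Q} with $g=|\nabla u|$. Since $\Xi-|\nabla\xi|\to0$ in $L^2$, we find $|\beta|\le C(\mu+\sqrt{\mu\nu})$. The second identity in \eqref{eq:limit} shows that $\beta|_\Omega\in L^1+H^{-1}$. Thus $\beta|_\Omega$ vanishes on polar sets, and that identity extends to all $\psi\in H^1_0\cap L^\infty$ by bounded approximation.

\step{Step 2. Cutoff functions:} Enlarging $Z$ strengthens \eqref{eq:kappa}. We may therefore assume that $\mu+\nu$ vanishes on all polar subsets of $Z^c$.

Let $a_j=(\rho_j*|w|^2)^{1/2}$. Then $a_j\to|w|$ in $L^2$ and $|\nabla a_j|^2\le\rho_j*|\nabla|w||^2$, so $a_j\to|w|$ in $H^1(\R^\ell)$. Along a subsequence of indices $j$, we have
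\[
\zeta=\zeta_Z+|w|+\sum_j\big|a_j-|w|\big|\in H^1(\R^\ell),\qquad a_j\le\zeta .
\]
Let $\chi_k=\min(1,(2-\zeta/k)^+)$. Then $|\chi_kw|\le2k$ and $\|\zeta\nabla\chi_k\|_{L^2}\le2\|1_{\{\zeta>k\}}\nabla\zeta\|_{L^2}\to0$. Hence $\chi_kw\to w$ in $H^1_0$. Moreover,
\[
\int|w|^2|\nabla(\rho_j*\chi_k)|^2\le\int a_j^2|\nabla\chi_k|^2\le\int\zeta^2|\nabla\chi_k|^2,
\]
so $(\rho_j*\chi_k)w\rightharpoonup\chi_kw$ in $H^1_0$ as $j\to\infty$. Finally, $\rho_j*\chi_k$ converges to $0$ on $Z$, and to $\chi_k$ almost everywhere on $Z^c$ with respect to $\mu+\nu$.

\step{Step 3. Conclusion:} Use $\eta\,\rho_j*\chi_k$ in the first identity of \eqref{eq:limit} and let $j\to\infty$. Then use $\psi=\eta\chi_kw$ in the second. This gives
\[
\int_{Z^c}\eta\chi_k\,d(\nu-\kappa)=-\cR(\eta\chi_kw)=-\int_\Omega\eta\chi_kw\cdot d\beta .
\]
Let $k\to\infty$ in the first equality and compare with \eqref{eq:limit}. It follows that $\nu=\kappa$ on $Z$. At q.e.\ point, $\chi_k=1$ for large $k$. The equality of the outer terms therefore gives $|\nu-\kappa|\le w^*|\beta|$ on $Z^c$. Altogether,
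\[
\nu\le\sqrt{\mu\nu}+C1_{Z^c}w^*(\mu+\sqrt{\mu\nu}).
\]
Young's inequality yields $\nu\le C(1+1_{Z^c}w^*)^2\mu$, which proves \eqref{eq:kappa}. If $\mu=0$, then $\nu=0$ and $\beta=0$. In this case $w=V(u)$ by \eqref{eq:limit} and Lemma \ref{lem:cont}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
The velocities $v_h=V_h(u_h)$ are uniformly bounded in $H^1_0$, but they might oscillate in time. We record these oscillations with a Young measure.

\step{Step 1. Weak limit:} Along a subsequence, $v_h$ converges weakly-$\star$ in $L^\infty(0,T;H^1_0)$ to some $v$. Let $u=u_0-\int_0^tv$ and $\hat u_h=u_0-\int_0^tv_h$. Then $u_h-\hat u_h\to0$ in $H^1$ uniformly in time, and $u_h(t)\rightharpoonup u(t)$ for every $t$.

Since $\dist(u_h,\mathcal O)\le h|\nabla u_h|$, the limit takes values in $\mathcal O$. Since $Q_hv_h\to0$ in $L^1$, we have $Q(u)v=0$. For the sphere, this implies $\partial_t|u|^2=0$. Hence $u(t)\in\cA$ in all cases.

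\step{Step 2. Evolution of the defect:} The pairs $(v_h(t),\nabla(u_h-u)(t):\nabla v_h(t))$ lie in a compact metrizable space $X$. It is the product of a ball in $H^1_0$ with the weak topology and a ball of measures on $\overline\Omega$ with the weak-$\star$ topology. A subsequence generates a Young measure $(\pi_t)$ on $X$. For a.e.\ $t$, the measure $\pi_t$ is supported on the cluster points of the sequence at time $t$ \cite{Val}.

For $\eta\in C(\overline\Omega)$,
\[
\int\eta|\nabla(\hat u_h-u)(t)|^2=-2\int_0^t\!\int\eta\,\nabla(\hat u_h-u):\nabla(v_h-v)\,dx\,ds .
\]
The term containing $v$ tends to zero. Thus, for every $t$, the measures $|\nabla(u_h-u)(t)|^2$ converge to
\[
\mu_t=-2\int_0^t\!\int_X\kappa\,d\pi_s(w,\kappa)\,ds\ \le\ \bar\mu:=2\int_0^T\!\int_X|\kappa|\,d\pi_s\,ds .
\]

\step{Step 3. Pointwise Gronwall argument:} The map $(x,w)\mapsto w^*(x)$ is Borel. Let $W_s(x)=\int_Xw^*(x)\,d\pi_s$. By Fatou's lemma, $\int_0^TW_s\,ds\le\bar w^*$, where $\bar w=\int_0^T\!\int_X|w|\,d\pi_s\,ds\in H^1_0$. Hence $Z=\{\int_0^TW_s\,ds=\infty\}$ is polar.

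We apply Lemma \ref{lem:defect} with this $Z$ to every cluster point. With $a_s=C(1+1_{Z^c}W_s)$, we obtain $\mu_t\le\int_0^ta_s\mu_s\,ds$ as measures. Iteration gives
\[
\mu_t\le\frac1{n!}\Big(\int_0^ta_s\,ds\Big)^n\bar\mu\qquad\text{for all }n .
\]
Thus $\mu_t$ vanishes on each set $\{\int_0^Ta_s\,ds\le R\}$. These sets cover $\overline\Omega$, so $\mu_t=0$.

Lemma \ref{lem:defect} now gives $v_h(t)\to V(u(t))$ in $H^1$ for every $t$. Dominated convergence yields $v=V(u)$ and the uniform convergence of $u_h$. By Lemma \ref{lem:cont}, $u$ is a solution. For existence, apply this to the semidiscrete flow with the initial values of Lemma \ref{lem:init}, and concatenate in time.
\end{proof}

\section{Uniqueness and Error Estimates}\label{sec:err}

The bound \eqref{eq:pot} makes $V$ log-Lipschitz at the exact solution. No such bound is needed for the map it is compared with, which may be discrete. For $u\in\cA$, with $v$ and $g$ as in Proposition \ref{prop:pot}, we measure distances and consistency errors by
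\[
\dd(\xi)=\|\nabla\xi\|+\|\xi\|_{L^\infty(\partial\Omega)},\qquad r_h(u)=\|\min(g,hg^2)\|+\|\nabla(v-\Pi_hv)\| .
\]
Note that $\|\xi\|_{H^1}\le C\dd(\xi)$ and $r_0(u)=0$.

\begin{lemma}[log-Lipschitz estimate]\label{lem:loglip}
Let $u\in\cA$ satisfy $G(g^2)+|v|^2\le\Lambda L$ with $L\in\mathcal L$. For $h\ge0$, $u_h\in\cA_h$, and $k\ge1$,
\begin{equation}\label{eq:loglip}
\|V_h(u_h)-v\|_*\le Ck\big(\dd(u_h-u)+r_h(u)\big)+C\e^{-k/4},
\end{equation}
where $C$ depends on $u$ only through bounds for $\Lambda$ and $\|\nabla u\|$. If $v\in L^\infty$ and $g\in L^p$ with $p>\ell$, then, with $C$ depending on these norms,
\begin{equation}\label{eq:lip}
\|V_h(u_h)-v\|_*\le C\big(\|u_h-u\|_{H^1}+r_h(u)\big).
\end{equation}
\end{lemma}
\begin{proof}
We use the notation of Lemma \ref{lem:Q} and write $r_h=r_h(u)$.

\step{Step 1. Bound for $\Xi$:} For bounded $z\in H^1_0$, Lemma \ref{lem:hardy} gives
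\begin{equation}\label{eq:gz}
\|gz\|\le C\sqrt k\|\nabla z\|+C\e^{-k/2}\|z\|_{L^\infty}.
\end{equation}
We apply this to $z=(\min(1,|\xi|)-\|\xi\|_{L^\infty(\partial\Omega)})^+$ and obtain
\begin{equation}\label{eq:Xi}
\|\Xi\|\le C\big(\sqrt k\,\dd(\xi)+r_h+\e^{-k/2}\big).
\end{equation}

\step{Step 2. Residual:} The functional $\cR(\phi)=(v,\phi)_*-(\nabla u,\nabla\phi)$ vanishes on $T\cA(u)$. Let $\phi\in T\cA_h(u_h)$ be bounded, and put $n=Q(u)\phi\in H^1_0$. Then $\cR(\phi)=\cR(n)=(\nabla(v-u),\nabla n)$.

We write $n=(Q(u)-Q_h)\phi+Q_h\phi$ and recall that $\Ih[Q_h\phi]=0$. Lemma \ref{lem:Q} and \eqref{eq:interp} give the first of the bounds
\[
g|\nabla n|\le C\,\Xi\,(g|\phi|+|\nabla\phi|),\qquad g|\nabla n|\le C(g^2|\phi|+g|\nabla\phi|),
\]
and the product rule gives the second. We use the first on $\{L\le k\}$ and the second on $\{L>k\}$. By Lemma \ref{lem:hardy},
\begin{equation}\label{eq:res}
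|\cR(\phi)|\le C\big(\sqrt k\|\Xi\|+\e^{-k/4}\big)\|\nabla\phi\| .
\end{equation}
By density, this holds for all $\phi\in T\cA_h(u_h)$.

\step{Step 3. Tangential approximation of $v$:} Let $v_k\in T\cA(u)$ be the radial truncation of $v$ at height $\sqrt{\Lambda k}$. It equals $v$ on $\{L\le k\}$, so $\|\nabla(v-v_k)\|\le C\e^{-k/2}$. The function $\psi=\Pi_hv_k$ satisfies $|\psi|\le C\sqrt k$ and $\|\nabla(\psi-v_k)\|\le r_h+C\e^{-k/2}$.

Let $z=\psi-\Ih[Q_h\psi]\in T\cA_h(u_h)$. Since $Q_h\psi=(Q_h-Q(u))\psi+Q(u)(\psi-v_k)$, we have
\[
|\nabla(Q_h\psi)|\le C\big(\sqrt k\,\Xi+g|\psi-v_k|+|\nabla(\psi-v_k)|\big).
\]
Together with \eqref{eq:interp} and \eqref{eq:gz}, this yields
\begin{equation}\label{eq:approx}
\|z-v\|_*\le C\sqrt k\big(\|\Xi\|+r_h+\e^{-k/2}\big).
\end{equation}

\step{Step 4. Conclusion:} For $\phi=V_h(u_h)-z$, the definition of $V_h$ gives
\[
\|\phi\|_*^2=(\nabla\xi,\nabla\phi)-\cR(\phi)+(v-z,\phi)_* .
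\]
Now \eqref{eq:Xi}--\eqref{eq:approx} prove \eqref{eq:loglip}. In the setting of \eqref{eq:lip}, we take $L=1$ and $k=1$. The set $\{L>k\}$ is then empty, so all exponential terms are absent. In Step 1 we use $\|g\xi\|\le C\|g\|_{L^p}\|\xi\|_{H^1}$ instead.
\end{proof}

\begin{theorem}[uniqueness and stability]\label{thm:stab}
Let $u$ be a solution on $[0,T]$ with $u_0\in\cY$. There are $C,\theta>0$, depending on $T$ and $u_0$, with the following property. If $h\ge0$ and $u_h$ is an $\varepsilon$-solution with
\[
\dd(u_h^0-u_0)+\varepsilon+\sup_{t\le T}r_h(u(t))\le\epsilon\le1,
\]
then
\[
\sup_{t\le T}\Big(\|u_h(t)-u(t)\|_{H^1}+\|V_h(u_h(t))-V(u(t))\|_{H^1}\Big)\le C\epsilon^\theta .
\]
In particular, $u$ is the only solution with initial value $u_0$.
\end{theorem}
\begin{proof}
We may assume $\epsilon>0$. Let $D(t)=\epsilon+\dd(u_h(t)-u(t))$ and $\omega(s)=s\log(\e+1/s)$. By Proposition \ref{prop:pot}, the estimate \eqref{eq:loglip} holds uniformly on $[0,T]$. The choice $k=4\log(\e+1/D)$ gives $\|V_h(u_h)-V(u)\|_*\le C\omega(D)$. Hence
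\[
D(t)\le2\epsilon+C\int_0^t\omega(D(s))\,ds .
\]
The function $\omega$ is increasing, so $D$ lies below the solution of $\dot y=C\omega(y)$, $y(0)=2\epsilon$. This gives $D\le C\epsilon^{2\theta}$ with $2\theta=\e^{-CT}$, after enlarging $C$. Consequently $\omega(D)\le C\epsilon^\theta$. For uniqueness, take $h=\varepsilon=0$ and let $\epsilon\to0$.
\end{proof}

To bound $r_h$ we need some spatial regularity. It follows from the stability theorem itself.

\begin{lemma}[fractional regularity]\label{lem:frac}
Let $u$ be a solution on $[0,T]$ with $u_0\in\cY\cap H^{1+s}$, $0<s\le1$. Then $u$ and $v=V(u)$ are bounded in $H^{1+s'}$ on $[0,T]$ for some $s'>0$.
\end{lemma}
\begin{proof}
We estimate translates of $\nabla v$, first near the boundary and then in the interior.

\step{Step 1. Boundary strip:} Let $d_\Omega=\dist(\cdot,\partial\Omega)$ and $\eta=(d_\Omega+\epsilon)^{-\alpha}$ with $\alpha,\epsilon>0$. Hardy's inequality gives
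\[
\||v|\nabla\eta\|\le\alpha\|\eta v/d_\Omega\|\le C\alpha\big(\|\eta\nabla v\|+\||v|\nabla\eta\|\big).
\]
For small $\alpha$, testing \eqref{eq:V} with $\eta^2v$ therefore yields $\|\eta\nabla v\|\le C\|\eta\nabla u\|$. Since $\nabla u_0\in L^p$ for some $p>2$, we may also assume $d_\Omega^{-\alpha}\nabla u_0\in L^2$. Gronwall's lemma and $\epsilon\to0$ show that $\|d_\Omega^{-\alpha}\nabla v\|\le C$ on $[0,T]$.

\step{Step 2. Translations:} Let $a\in\R^\ell$ be small and $\delta=|a|^{1/2}$. Choose a smooth cutoff $\chi$ on $\Omega$ with $\chi=0$ on $\{d_\Omega<\delta\}$, $\chi=1$ on $\{d_\Omega>2\delta\}$, and $|\nabla\chi|\le C/\delta$. Then $\Psi(x)=x+\chi(x)a$ is a diffeomorphism of $\Omega$ with $|\nabla\Psi-I|\le C\delta$.

Composition with $\Psi$ maps $T\cA(u)$ onto $T\cA(u\circ\Psi)$ and changes the bilinear forms in \eqref{eq:V} by $O(\delta)$. Hence $\|V(u\circ\Psi)-v\circ\Psi\|_*\le C\delta$, and $u\circ\Psi$ is a $C\delta$-solution with $h=0$. Interpolation between $L^2$ and $H^1$ gives $\|f\circ\Psi-f\|\le C|a|^s\|f\|_{H^s}$, so $\dd(u_0\circ\Psi-u_0)\le C(\delta+|a|^s)$.

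By Theorem \ref{thm:stab}, $\|\nabla(v\circ\Psi-v)\|$ is bounded by a constant times a positive power of $|a|$. This controls $\nabla v(\cdot+a)-\nabla v$ on $\{d_\Omega>2\delta\}$. On the rest of $\R^\ell$, its $L^2$ norm is at most $C\delta^\alpha$ by Step 1. Thus $v$ is bounded in $H^{1+s'}$ for some $0<s'\le s$, and so is $u=u_0-\int_0^tv$.
\end{proof}

\begin{theorem}[error estimates]\label{thm:err}
Let $\Omega$ be a polytope, $u_0\in\cY$, and $T>0$. Let $u$ be the unique solution, and let $u_h$ be an $\varepsilon$-solution on $[0,T]$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $u_0\in H^{1+s}$ for some $s>0$, then there are $C,\theta>0$ such that
\[
\sup_{t\le T}\|u_h(t)-u(t)\|_{H^1}\le C\big(h+\varepsilon+\dd(u_h^0-u_0)\big)^\theta
\]
whenever the sum in parentheses is at most one.
\item If $\ell\le3$, $\Omega$ is convex, $u_0\in H^2$, and $u_h^0=\Ih u_0$, then
\[
\sup_{t\le T}\|u_h(t)-u(t)\|_{H^1}\le C(h+\varepsilon).
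\]
\end{enumerate}
The constants $C$ and $\theta$ depend on $T$ and $u_0$.
\end{theorem}
\begin{proof}
(a) By Lemma \ref{lem:frac}, $g$ is bounded in $L^{2+2\beta}$ for some $0<\beta\le1$. Since $\min(g,hg^2)\le h^\beta g^{1+\beta}$, we have $r_h(u(t))\le C(h^\beta+h^{s'})$. Theorem \ref{thm:stab} proves the claim when the sum is small. Otherwise it follows from the boundedness of $u_h$ and $u$ in $H^1$.

(b) By Theorem \ref{thm:reg}, $u$ and $v$ are bounded in $H^2$ on $[0,T]$. Hence $g$ is bounded in $L^6$, $v$ is bounded, and $r_h(u(t))\le Ch$. We conclude with \eqref{eq:lip} and Gronwall's lemma.
\end{proof}

\begin{remark}[application to the schemes]
By Lemma \ref{lem:schemes}, Theorems \ref{thm:conv} and \ref{thm:err} hold for the projection-free scheme with $\varepsilon=C\tau$. They hold for the unconstrained scheme with $\varepsilon=C(\tau+(\gamma h_{\min}^2)^{-1})$. Neither an angle condition nor a relation between $\tau$ and $h$ is needed.

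Suppose that $u_0$ has point defects and the meshes are quasiuniform. Take $u_h^0=\Ih u_0$, with any value in $N$ at a node that is a defect. Then $\dd(u_h^0-u_0)\le Ch^{1/2}$, and (a) gives an algebraic rate on every bounded time interval.
\end{remark}

\section{Stability of the Decoupled Scheme}\label{sec:dec}

We now consider \eqref{eq:unc} with $\gamma=0$, $\ell=3$, and $N=S^{d-1}$. The iteration counts reported in \cite[Section 5.3]{BBP} for a related problem with defects do not grow under refinement, although the theory there requires $\tau\lesssim h$. A discrete potential estimate removes this restriction up to logarithms.

\begin{theorem}[logarithmic step size condition]\label{thm:dec}
Let the meshes be quasiuniform and put $\lambda=1+|\log h|$. Assume that $u_h^0$ has unit length at the nodes and that
\begin{equation}\label{eq:M0}
E[u_h^0]\le M_0,\qquad\sup_{a\in\R^3}\int_\Omega\frac{|\nabla u_h^0|^2}{|x-a|}\,dx\le M_0\lambda .
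\end{equation}
There are $c,C>0$, depending only on $M_0$, $\Omega$, $\sigma$, $d$, and the mesh constants, with the following property. If $T\ge1$ and $\tau\le c\,(T\lambda)^{-5/2}$, then, for $k\tau\le T$ and all nodes $z$,
\begin{equation}\label{eq:decay}
E[u_h^{k+1}]+\frac\tau2\|v_h^k\|_*^2\le E[u_h^k],\qquad0\le|u_h^k(z)|^2-1\le C\tau T^{9/4}\lambda^{3/2}.
\end{equation}
Given $0<\mathrm{tol}\le1$, choose $T=1+2M_0\mathrm{tol}^{-2}$ and $\tau=c(T\lambda)^{-5/2}$. Then $\|v_h^k\|_*<\mathrm{tol}$ for some $k\le C\,\mathrm{tol}^{-7}\lambda^{5/2}$.
\end{theorem}

The interpolant of a map with point defects satisfies $|\nabla u_h^0|\le C/(h+\dist(\cdot,\Sigma))$, and hence \eqref{eq:M0}.

\begin{proof}
We drop the index $h$. For a large constant $C_1\ge1+M_0$, fixed in Step 4, put
\[
K=C_1T\lambda,\qquad A=K^{1/2}T^{3/4},\qquad F=KT^{1/2}=(KA)^{2/3}=A^2/T .
\]
Until $C_1$ is fixed, the constants $C$ do not depend on it. We regularize the Newtonian kernel at the scale $\delta=Ah$. For $a\in\R^3$, let $\varrho=(|x-a|^2+\delta^2)^{1/2}$ and $\phi=1/\varrho$. Then $-\Delta\phi=3\delta^2\varrho^{-5}$ and $\int_\Omega\varrho^{-3}\le C\lambda$. Define
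\[
M^k(a)=\int\phi|\nabla u^k|^2,\qquad D^k(a)=\int\big(\phi|\nabla v^k|^2+\delta^2\varrho^{-5}|v^k|^2\big),\qquad S^k(a)=\int\phi|\nabla p^k|^2 .
\]
Let $\bar v^k$ be the elementwise maximum of $|v^k|$. It is interchangeable with $|v^k|$ in the weighted $L^2$ norms below, because the weights are comparable to constants on each element.

We prove by induction that
\begin{equation}\label{eq:ind}
\max_{k\le n}M^k(a)\le K,\qquad\sum_{k<n}\tau D^k(a)\le K\qquad\text{for all }a\in\R^3 .
\end{equation}
This holds for $n=0$. Assume it for some $n$ with $n\tau\le T$, and let $k\le n$.

\step{Step 1. Consequences of the induction hypothesis:} An inverse estimate and the Sobolev inequality on $B_\delta(x)$ give
\[
\bar v^j(x)^2\le Ch^{-1}\|v^j\|_{L^6(B_\delta(x))}^2\le CA\,D^j(x),\qquad\text{so}\qquad\sum_{j<n}\tau(\bar v^j)^2\le CAK .
\]
Hence $|u^k(z)|^2-1\le C\tau AK$, which is the second bound in \eqref{eq:decay}. For small $c$, it implies $|u^k|\le2$ and $|\nabla u^k|\le C/h$.

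Split the next integral at $|x-a|=R$ and $|x-a|=\delta$, where $R=h\sqrt F\le\delta$. This gives
\[
\int_\Omega\frac{|\nabla u^k|^2}{|x-a|}\le C\Big(\frac{R^2}{h^2}+\frac{K\delta}R+K\Big)\le CF .
\]
By Lemma \ref{lem:hardy},
\begin{equation}\label{eq:form}
\int|\nabla u^k|^2|w|^2\le CF\|\nabla w\|^2\qquad\text{for all }w\in H^1_0 .
\end{equation}
Since $|\nabla p^k|\le C(|\nabla v^k|+\bar v^k|\nabla u^k|)$, we obtain $\tau\|\nabla p^k\|^2\le C\tau F\|\nabla v^k\|^2\le\|v^k\|_*^2$ for small $c$. Testing \eqref{eq:unc} with $v^k$ gives $(\nabla u^k,\nabla p^k)\ge\|v^k\|_*^2$. Expanding $E[u^k-\tau p^k]$ now proves the first bound in \eqref{eq:decay}.

\step{Step 2. Weighted energy balance:} We omit the index $k$. For $w\in\cS_h$ with elementwise maximum $\bar w$,
\begin{equation}\label{eq:super}
|\nabla(\phi w-\Ih[\phi w])|\le Ch\big(\varrho^{-2}|\nabla w|+\varrho^{-3}\bar w\big).
\end{equation}
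We test \eqref{eq:unc} with $\Ih[\phi v]$. Integration by parts gives $(\nabla v,\nabla(\phi v))\ge D$, and by \eqref{eq:super} the interpolant changes this term by at most $CD/A$. The relative oscillation of $\phi$ on an element is at most $C/A$, so $(v,\Ih[\phi v])\ge0$ for large $A$. For large $C_1$, it follows that
\[
\tfrac12D\le(\nabla u,\nabla\Ih[\phi p]).
\]

Let $\omega=h\varrho^{-3/2}$. Then $\|\omega\nabla v\|^2+\|h\varrho^{-5/2}v\|^2+\|\nabla(\omega v)\|^2\le CD/A^2$. By \eqref{eq:form},
\begin{equation}\label{eq:omega}
\|\omega\bar v\nabla u\|^2+\|\omega\nabla p\|^2\le CFD/A^2=CD/T .
\end{equation}
Using \eqref{eq:super} once more, we arrive at
\[
\tfrac12D\le\int\phi\,\nabla u:\nabla p+\sum_i\int\partial_i\phi\;p\cdot\partial_iu+C\sqrt{MD/T}.
\]

Next we replace $p$ by $v$ in the middle term. At a node $z$, the difference $v-p$ is a multiple of $u(z)$ of length at most $|v(z)|$. On an element containing $z$, we have $|2u(z)\cdot\partial_iu-\partial_i\Ih|u|^2|\le Ch|\nabla u|^2$. Therefore
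\[
|(v-p)\cdot\partial_iu|\le C\bar v\big(h|\nabla u|^2+|\nabla\Ih|u|^2|\big).
\]
By \eqref{eq:omega}, the first part contributes at most $C\sqrt{MD/T}$. The second contributes at most $CJ$, where $J=\int\varrho^{-2}\bar v\,|\nabla\Ih|u|^2|$. Finally, since $|u|\le2$,
\[
\sum_i\int\partial_i\phi\;v\cdot\partial_iu=-\int\Delta\phi\;u\cdot v-\sum_i\int\partial_i\phi\;u\cdot\partial_iv\le C\sqrt{\lambda D}.
\]
We insert these bounds into $M^{k+1}=M^k-2\tau\int\phi\nabla u^k:\nabla p^k+\tau^2S^k$. Young's inequality gives
\begin{equation}\label{eq:rec}
M^{k+1}+\frac\tau2D^k\le\Big(1+\frac{C\tau}T\Big)M^k+C\tau\lambda+C\tau J^k+\tau^2S^k .
\end{equation}

\step{Step 3. Errors of the time discretization:} Let $X=\sup_a\sum_{k\le n}\tau D^k(a)$, which is finite. The mean of $|v^k|^2$ over $B_\delta(y)$ is at most $CD^k(y)$, and $\varrho$ is comparable to a constant on that ball. Integrating over the centers $y$ gives
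\[
\sum_{k\le n}\tau\int\varrho^{-3}(\bar v^k)^2\le C\lambda X .
\]
Applying \eqref{eq:form} to $w=\sqrt\phi\,v^k$ then yields $\sum_{k\le n}\tau S^k\le CF\lambda X$.

Since $\Ih|u^k|^2=1+\tau^2\sum_{j<k}\Ih|p^j|^2$, Step 1 gives
\[
|\nabla\Ih|u^k|^2|^2\le C\tau^2\Big(\sum_{j<k}\tau\bar v^j|\nabla p^j|\Big)^2\le C\tau^2AK\sum_{j<k}\tau|\nabla p^j|^2 .
\]
By the Cauchy--Schwarz inequality,
\[
\sum_{k\le n}\tau J^k\le C(T\lambda X)^{1/2}\big(\tau^2AKF\lambda X\big)^{1/2}=C\tau\lambda K^{5/4}T^{9/8}X .
\]
We have $F\le K^{5/4}T^{9/8}$ and $\lambda K^{5/4}T^{9/8}\le C_1^{5/4}(T\lambda)^{5/2}$. Thus the last two terms of \eqref{eq:rec} sum to at most $Cc\,C_1^{5/4}X$.

\step{Step 4. Closing the induction:} Since $(n+1)\tau\le2T$, the discrete Gronwall lemma applied to \eqref{eq:rec} gives
\[
\sup_aM^{n+1}(a)+X\le C_2(M_0+T)\lambda+C_2c\,C_1^{5/4}X,
\]
with $C_2$ independent of $C_1$ and $c$. Choose $C_1\ge2C_2(M_0+1)$ large enough for Step 2. Then choose $c$ small enough for Step 1 and such that $C_2c\,C_1^{5/4}\le1/2$. This proves \eqref{eq:ind} for $n+1$.

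Hence \eqref{eq:decay} holds for all $k\tau\le T$. Summation gives $\min_{k\tau\le T}\|v^k\|_*^2\le2M_0/T$. For the stated choice of $T$ and $\tau$, this is less than $\mathrm{tol}^2$, and $T/\tau\le C\,\mathrm{tol}^{-7}\lambda^{5/2}$.
\end{proof}

\begin{remark}[scope]
We do not prove uniqueness for data in $\cA\setminus\cY$, or convergence of the whole trajectory as $t\to\infty$. The exponents in Theorems \ref{thm:reg}, \ref{thm:err}(a), and \ref{thm:dec} are not claimed to be sharp. All results concern Dirichlet conditions on the whole boundary, and the isometry constraint of plate bending is not covered.
\end{remark}

\end{document}
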